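\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
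\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Moduli of saturated Frobenius subalgebras of $\fsl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerstenhaber and Giaquinto raised the possibility that $\fsl_n$ has only
finitely many saturated (that is, self-normalizing) Frobenius subalgebras. We
show that this holds up to conjugacy exactly for $n\le3$, and up to isomorphism
exactly for $n\le4$. For large $n$ the number of moduli has order $n^4$, the
order of the dimension of the ambient Grassmannians. This order is already
attained by subalgebras whose principal element has only the eigenvalues $0$
and $1$.
\end{abstract}

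\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ff$ be a finite-dimensional Lie algebra over an algebraically closed field
$\kk$ of characteristic zero. It is \emph{Frobenius} if the form
$(x,y)\mapsto F([x,y])$ is nondegenerate for some $F\in\ff^*$, which is then
called a \emph{Frobenius functional} \cite{Ooms,El}. The inverse of this form is
a skew solution of the classical Yang--Baxter equation \cite{BD}, and this is
one reason for the interest in Frobenius subalgebras of $\fsl_n$. The
\emph{principal element} attached to $F$ is the unique $\hat F\in\ff$ with
$F\circ\ad\hat F=F$. We refer to the eigenvalues of $\ad\hat F$ on $\ff$ as the
\emph{spectrum}.

Following Gerstenhaber and Giaquinto \cite[\S2]{GG2}, a subalgebra of $\fsl_n$
is \emph{saturated} if it is not an ideal of a larger subalgebra. Subalgebras
containing a Cartan subalgebra, such as the seaweed algebras of \cite{DK}, are
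saturated. For a given $n$ they fall into finitely many conjugacy classes.
Gerstenhaber and Giaquinto conjectured in \cite{GG1} that the spectrum
determines the algebra. In \cite[\S2]{GG2} they report that Dergachev disproved
this, and they suggest that each $\fsl_n$ may nevertheless have only finitely
many Frobenius subalgebras.

The suggestion is made in the course of their discussion of saturated
subalgebras, and we read it with that hypothesis. Without it there is a familiar
counterexample (cf.\ \cite{CV}): the strictly upper triangular $3\times3$
matrices, extended by a general traceless diagonal matrix, form a Frobenius
algebra whose isomorphism class depends on the diagonal matrix. Saturation
excludes parameters of this kind, since it leaves only finitely many
possibilities for a maximal torus (Lemma~\ref{lem:tori}). The equivalence
relation is not specified in the suggestion, so we treat both natural choices.

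\begin{theorem}\label{thm:A}
Let $n\ge2$. The saturated Frobenius subalgebras of $\fsl_n$ form
\begin{enumerate}
\item finitely many conjugacy classes if and only if $n\le3$;
\item finitely many isomorphism classes if and only if $n\le4$.
\end{enumerate}
\end{theorem}

Our second result measures the failure of finiteness. Let $X$ be an irreducible
locally closed subset of a Grassmannian of subspaces of $\fsl_n$, all of whose
points are saturated Frobenius subalgebras. We say that $X$ \emph{has at least
$m$ moduli} if every isomorphism class meets $X$ in codimension at least $m$.
Let $\mu(n)$ be the largest $m$ for which such an $X$ exists. The dimension of
the Grassmannian gives $\mu(n)\le n^4/4$.

\begin{theorem}\label{thm:B}
We have
\[
   \frac{n^4}{128}-O(n^3)\;\le\;\mu(n)\;\le\;\frac{n^4}{4}.
\]
The lower bound is realized by a family all of whose members have the spectrum
$0,1$, with equal multiplicities.
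\end{theorem}

The finiteness statements of Theorem~\ref{thm:A} are proved in
Section~\ref{sec:finite}. They rest on the classification of nilpotent Lie
algebras of dimension at most six and on a tangent space argument of Richardson.
The two families that complete the theorem are written down in
Section~\ref{sec:small}. They are extensions of graded nilpotent algebras by the
grading element. It is well known that nilpotent algebras have moduli from
dimension seven on \cite{Se}. What we need is a family which fits into $\fsl_5$
and whose extensions are both saturated and Frobenius.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:large}. We use the classical
fact that a semidirect product with an abelian ideal is Frobenius when the
complementary subalgebra acts on the dual of the ideal with an open orbit and
trivial stabilizer \cite{Ra,El}. Our complementary subalgebra contains the graph
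of a linear map $\rho$ between two spaces of matrices. The differential of the
orbit map is block triangular, and $\rho$ does not enter its diagonal blocks.
The Frobenius property therefore imposes no condition on $\rho$. Saturation
holds for general $\rho$ by a dimension count.

\subsection{Conventions}

All vector spaces, Lie algebras and varieties are over $\kk$ and have finite
dimension. We write $e_{ij}$ for the matrix units.

It is convenient to work in $\fgl_n$. If $\fp\subseteq\fgl_n$ is a subalgebra
not containing the identity matrix $1$, we put
\[
   \bar\fp=(\fp+\kk1)\cap\fsl_n .
\]
Then $\bar\fp\simeq\fp$, and $\bar\fp$ is saturated if and only if $\fp+\kk1$ is
its own normalizer in $\fgl_n$.

\section{Finiteness}\label{sec:finite}

\subsection{The setup: normalizers and maximal tori}

The following observation reduces saturation to a computation in the centralizer
of a torus.

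\begin{lemma}[weight zero]\label{lem:zero}
Let $\fg\subseteq\fgl_n$ be a subalgebra and let $\ft\subseteq\fg$ be a space of
diagonal matrices. Suppose that $\fg$ contains every matrix which normalizes
$\fg$ and commutes with $\ft$. Then $\fg$ is its own normalizer.
\end{lemma}

\begin{proof}
The normalizer is stable under $\ad\ft$, so it is spanned by weight vectors. If
$x$ is one of them and has nonzero weight, then $x\in[\ft,x]\subseteq\fg$. Those
of weight zero lie in $\fg$ by assumption.
\end{proof}

For the rest of this section let $\ff\subseteq\fsl_n$ be saturated, and let $G$
be the identity component of its normalizer in $\SL_n$. Since the characteristic
is zero, $\Lie G$ is the normalizer of $\ff$ in $\fsl_n$, which is $\ff$. Choose
a Levi decomposition $G=L\ltimes N$ and a maximal torus $T$ of $L$. It is also a
maximal torus of $G$. Accordingly we write $\ff=\fl\ltimes\fn$.

\begin{lemma}[finitely many tori]\label{lem:tori}
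For a given $n$ there are only finitely many possibilities for $T$ up to
conjugacy.
\end{lemma}

\begin{proof}
We may assume that $T$ lies in the diagonal torus $D$ of $\SL_n$. By maximality,
$T$ is the identity component of the stabilizer in $D$ of the line
$\bigwedge^d\ff\subseteq\bigwedge^d\fsl_n$, where $d=\dim\ff$. This stabilizer
depends only on the set of $D$-weights in which the line has a nonzero
component, and there are finitely many such sets.
\end{proof}

\subsection{Conjugacy classes}

\begin{proposition}\label{prop:three}
For $n\le3$ the saturated Frobenius subalgebras of $\fsl_n$ form finitely many
conjugacy classes.
\end{proposition}

\begin{proof}
A Frobenius algebra has even dimension and trivial center. A saturated
subalgebra is nonzero, so $\ff$ is not nilpotent and $T\ne1$. If $\dim T=n-1$,
then $\ff$ is the sum of a Cartan subalgebra and some root spaces, which leaves
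finitely many classes. It remains to consider the case $n=3$, $\dim T=1$. Here
either $\fl\simeq\fsl_2$ or $L=T$.

Suppose that $\fl\simeq\fsl_2$. The weights of $\fl$ on $\kk^3$ are $1,0,-1$ or
$2,0,-2$. They are distinct, so no nonzero nilpotent matrix commutes with $T$.
Thus the $\fsl_2$-module $\fn$ has no zero weight, and its dimension is even.
Then $\dim\ff$ is odd, which is impossible.

Hence $L=T$, and $\dim\fn$ is $1$ or $3$. If it is $3$, then $\ff$ is a proper
ideal of the Borel subalgebra normalizing $\fn$, contrary to saturation. So
$\fn=\kk x$ with $x$ nilpotent. Let $T'$ be a maximal torus of the stabilizer of
the line $\kk x$ in $\SL_3$ such that $T\subseteq T'$. Then $T'$ normalizes
$\ff$, and therefore $T'=T$. By the conjugacy of maximal tori, the class of $x$
determines that of $\ff$. There are two nonzero nilpotent classes.
\end{proof}

\subsection{Isomorphism classes}

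We use the following classification result: over $\kk$ there are finitely many
isomorphism classes of nilpotent Lie algebras of dimension at most six
\cite{Mo,dG}. The Frobenius condition plays no role in the next statement.

\begin{proposition}\label{prop:four}
For $n\le4$ the saturated subalgebras of $\fsl_n$ form finitely many isomorphism
classes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tori} we may fix $T$. The roots of $L$ and the weights of
$\fn$ are among the weights of $T$ on $\fsl_n$. The coroots of $L$ are
determined by its roots through the trace form. Moreover $\dim\fn\le6$, since
$N$ is a unipotent subgroup of $\SL_n$. Hence there are finitely many
possibilities for the root datum of $L$ and the character of the $L$-module
$\fn$. We may therefore fix the group $L$ and an $L$-module $W$ isomorphic to
$\fn$. The algebra $\ff$ is then determined by an $L$-invariant nilpotent Lie
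bracket on $W$.

The nilpotent brackets on $W$ form finitely many $\GL(W)$-orbits. Let $O$ be one
of them. It suffices to show that the fixed locus $O^L$ is a finite union of
orbits of $\Aut_L(W)$, and for this we follow Richardson \cite{Ri}. As $L$ is
linearly reductive, for $b\in O^L$ we have
\[
   T_b(O^L)\subseteq(\fgl(W)\cdot b)^L=\End_L(W)\cdot b .
\]
The right-hand side is the tangent space of the orbit $\Aut_L(W)\cdot b$. Hence
every such orbit is open in $O^L$, and there are finitely many of them.
\end{proof}

\section{Two one-parameter families}\label{sec:small}

\subsection{Graded subalgebras of triangular matrices}

Fix $m\ge3$. For $1\le i\le m-1$ let $\fu_i\subseteq\fgl_m$ be the span of the
matrix units $e_{j,j+i}$, and put $h=-\sum_{j=1}^m(j-1)e_{jj}$. Then $\ad h$
acts on $\fu_i$ by the scalar $i$.

\begin{definition}\label{def:adm}
A subalgebra $\fn=\bigoplus_{i=1}^{m-1}\fn_i$ with $\fn_i\subseteq\fu_i$ is
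\emph{admissible} if the following hold.
\begin{enumerate}
\item We have $\fn_{m-1}=\kk e_{1m}$, and the bracket
$\fn_i\times\fn_{m-1-i}\to\kk e_{1m}$ is a perfect pairing for $1\le i\le m-2$.
\item Every diagonal matrix $d$ with $[d,\fn_1]\subseteq\fn_1$ lies in
$\kk1+\kk h$.
\end{enumerate}
\end{definition}

For $n\ge m$ we embed $\fgl_m$ in the upper left corner of $\fgl_n$ and set
\[
   \fp_n(\fn)=\kk h\oplus\fn\oplus\bigoplus_{j=m+1}^n(\kk e_{jj}\oplus\kk e_{1j}).
\]
Let $\fb$ denote the two-dimensional non-abelian Lie algebra.

\begin{lemma}\label{lem:adm}
Let $\fn$ be admissible. Then $\fp=\fp_n(\fn)$ is a subalgebra of $\fgl_n$,
\begin{equation}\label{eq:product}
   \fp\simeq(\kk h\ltimes\fn)\times\fb^{\,n-m},
\end{equation}
and $\bar\fp$ is a saturated Frobenius subalgebra of $\fsl_n$.
\end{lemma}

\begin{proof}
Every matrix in $\fp$ has zero first column. Hence $1\notin\fp$, and
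$\kk h\oplus\fn$ commutes with $e_{1j}$ and $e_{jj}$ for $j>m$. The subalgebras
$\kk e_{jj}\oplus\kk e_{1j}\simeq\fb$ commute with one another. This gives
\eqref{eq:product}.

Let $F$ be the $(1,m)$-entry. The form $F([\cdot,\cdot])$ on $\kk h\oplus\fn$
pairs degree $i$ only with degree $m-1-i$, where $h$ has degree $0$. These
pairings are perfect by Definition~\ref{def:adm}(1) and the relation
$[h,e_{1m}]=(m-1)e_{1m}$. Since $\fb$ is Frobenius as well, so is $\fp$.

Apply Lemma~\ref{lem:zero} to $\fg=\fp+\kk1$, with $\ft$ spanned by $1$, $h$ and
the $e_{jj}$, $j>m$. The weights of $\ft$ on $\kk^n$ are distinct, so a matrix
commuting with $\ft$ is diagonal. If it normalizes $\fg$, it normalizes
$\fg\cap\fu_1=\fn_1$. It then lies in $\ft$ by Definition~\ref{def:adm}(2).
\end{proof}

\subsection{The family in size four}

Let $m=4$. For $q\in\kk\setminus\{1\}$ let $\fn^q$ be spanned by
\[
   x=e_{12}+e_{23}+e_{34},\qquad y=e_{13}+q\,e_{24},\qquad e_{14}.
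\]
We have $[x,y]=(q-1)e_{14}$, and all three superdiagonal entries of $x$ are
nonzero. Hence $\fn^q$ is admissible. Put $\ff_q=\overline{\fp_4(\fn^q)}$.

\begin{proposition}\label{prop:conj}
The subalgebras $\ff_q\subseteq\fsl_4$, $q\ne1$, are pairwise non-conjugate.
\end{proposition}

\begin{proof}
Suppose that $g\ff_qg^{-1}=\ff_{q'}$. The traceless part $\bar h$ of $h$ spans
the Lie algebra of a maximal torus of each of the two corresponding groups. By
the conjugacy of maximal tori we may assume that $g\bar hg^{-1}=c\bar h$ with
$c\in\kk$. The trace of $\ad\bar h$ is $6$ on both algebras, so $c=1$ and $g$ is
diagonal. It preserves the line $\kk x$, so its entries form a geometric
progression. Then $g$ acts on $\fu_2$ by a scalar, and $q=q'$.
\end{proof}

\subsection{The family in size five}

Let $m=5$. We write elements of $\fu_1$, $\fu_2$, $\fu_3$ as vectors of lengths
$4$, $3$, $2$, by reading the corresponding superdiagonal from the top. For
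$x,x'\in\fu_1$, $c,c'\in\fu_2$ and $d\in\fu_3$ we have
\begin{equation}\label{eq:brackets}
\begin{aligned}
   {[x,x']}&=(x_ix'_{i+1}-x'_ix_{i+1})_{i=1,2,3}, &
   [x,d]&=(x_1d_2-d_1x_4)\,e_{15},\\
   [x,c]&=(x_1c_2-c_1x_3,\ x_2c_3-c_2x_4), &
   [c,c']&=(c_1c'_3-c'_1c_3)\,e_{15}.
\end{aligned}
\end{equation}
For $q\in\kk$ put
\[
   X=(1,1,1,0),\quad Y=(0,1,-1,1),\quad u=[X,Y]=(1,-2,1),\quad w=(0,q,1),
\]
and
\[
   \fn^q=\langle X,Y\rangle\oplus\langle u,w\rangle\oplus\fu_3\oplus\fu_4 .
\]
This is a subalgebra of dimension seven.

\begin{proposition}\label{prop:iso}
The algebra $\fn^q$ is admissible for every $q$. If
$\kk h\ltimes\fn^q\simeq\kk h\ltimes\fn^{q'}$, then $q'=q$ or $q'=-2-q$.
\end{proposition}

\begin{proof}
By \eqref{eq:brackets} we have $[X,d]=d_2e_{15}$, $[Y,d]=-d_1e_{15}$ and
$[u,w]=e_{15}$. This is condition (1) of Definition~\ref{def:adm}. A diagonal
matrix multiplies the coordinates of $\fu_1$ by the consecutive differences
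$\delta_1,\dots,\delta_4$ of its entries. Suppose that it preserves
$\langle X,Y\rangle$. Looking at the first and last coordinates, we see that it
sends $X$ to $\delta_1X$ and $Y$ to $\delta_4Y$. Hence
$\delta_1=\delta_2=\delta_3=\delta_4$, which is condition (2).

Let $\psi:\kk h\ltimes\fn^q\to\kk h\ltimes\fn^{q'}$ be an isomorphism. It maps
the derived algebra $\fn^q$ onto $\fn^{q'}$. Comparing the traces of the adjoint
operators gives $\psi(h)\in h+\fn^{q'}$. The sum of the generalized eigenspaces
of $\ad\psi(h)$ for the eigenvalues $\ge i$ is therefore
$\bigoplus_{j\ge i}\fn^{q'}_j$, for each $i\ge1$. Thus $\psi$ respects the
filtrations by degree, and it induces an isomorphism $\fn^q\simeq\fn^{q'}$ of
graded Lie algebras.

We now construct an invariant of the graded algebra. For $c\in\fn^q_2$ define a
bilinear form $\Phi_c$ on $\fn^q_1$ by $[x,[x',c]]=\Phi_c(x,x')\,e_{15}$. By
\eqref{eq:brackets} its matrix in the basis $X,Y$ is
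\[
   \begin{pmatrix} c_3 & c_3-c_2\\ c_1-c_2 & -c_1\end{pmatrix}.
\]
Let $\Delta(c)$ be the determinant of this matrix and let
$A(c)=\Phi_c(X,Y)-\Phi_c(Y,X)=c_3-c_1$. A change of bases in $\fn^q_1$ and
$\fn^q_4$ multiplies $A$ by a nonzero constant and $\Delta$ by its square. Hence
$\Delta/A^2$ is an intrinsically defined function on the affine line
$\mathbb P(\fn^q_2)\setminus\{A=0\}$. We parametrize this line by $c=w+tu$. Then
$A(c)=1$ and
\[
   \Delta(c)=-10t^2+(6q-4)t+q-q^2 .
\]
The unique critical value of this function is $(4-2q-q^2)/10$. It is an
invariant, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The finiteness statements are Propositions~\ref{prop:three}
and~\ref{prop:four}. Lemma~\ref{lem:adm} and Proposition~\ref{prop:conj} give
infinitely many conjugacy classes for $n=4$.

Let $n\ge5$ and let $\fn^q$ be the family in size five. By Lemma~\ref{lem:adm}
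the algebras $\overline{\fp_n(\fn^q)}$ are saturated and Frobenius. A Lie algebra
with trivial center has a unique decomposition into indecomposable ideals, so
the factors $\fb$ in \eqref{eq:product} can be cancelled. By
Proposition~\ref{prop:iso} each isomorphism class occurs for at most two values
of $q$. We obtain infinitely many isomorphism classes, and hence infinitely many
conjugacy classes. \qed

\section{Large families}\label{sec:large}

\subsection{The construction}

Let $n\ge32$ and put
\[
   r=\lfloor n/8\rfloor,\qquad a=n-4r,\qquad c=2r .
\]
Thus $r\ge4$ and $4r\le a\le6r$. Decompose $\kk^n=U\oplus E$ and
$U=V_1\oplus V_2\oplus V_3$, where
\[
   \dim V_1=\dim E=r,\qquad \dim V_2=a,\qquad \dim V_3=c .
\]
Linear maps between summands are regarded as elements of $\fgl_n$ by extending
them by zero. In this section $h$ denotes the operator acting by $0,-1,-2,0$ on
$V_1,V_2,V_3,E$ respectively.

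Fix a hyperplane $H\subset\Hom(V_2,V_1)$ and put $K=\Hom(V_3,V_2)$. For a linear
map $\rho:H\to K$ set
\[
   \Gamma_\rho=\{x+\rho(x):x\in H\},\qquad
   \fm_\rho=\Gamma_\rho\oplus\Hom(V_3,V_1).
\]
The product of two elements of $\fm_\rho$ lies in $\Hom(V_3,V_1)$, so $\fm_\rho$
is a subalgebra. The operator $\ad h$ acts on its two summands by $1$ and $2$.
Define
\[
   \fq_\rho=\kk h\oplus\fm_\rho\oplus\fgl(E),\qquad
   \fa=\Hom(E,U),\qquad
   \fp_\rho=\fq_\rho\ltimes\fa .
\]
Then $\fp_\rho$ is a subalgebra of $\fgl_n$ with abelian ideal $\fa$. It
annihilates $V_1$, so it does not contain $1$.

\begin{proposition}\label{prop:frob}
For every $\rho$ the algebra $\fp_\rho$ has a Frobenius functional with principal
element $-1_E$. The spectrum consists of $0$ and $1$, with equal multiplicities.
\end{proposition}

\begin{proof}
We have
\[
   \dim\fq_\rho=1+(ra-1)+rc+r^2=r(r+a+c)=\dim\fa .
\]
Choose an isomorphism $\iota:V_1\to E$ and an element
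$x_0\in\Hom(V_2,V_1)\setminus H$. Let $\varphi:U\to E$ have the components
$\iota$, $\iota x_0$, $0$ on $V_1$, $V_2$, $V_3$. Define $F$ to be zero on
$\fq_\rho$, and put $F(v)=\tr(\varphi v)$ for $v\in\fa$.

Write an element of $\fq_\rho$ as $y+g$, where $g\in\fgl(E)$ and
$y=th+x+\rho(x)+z$ with $t\in\kk$, $x\in H$ and $z\in\Hom(V_3,V_1)$. For
$v\in\fa$ we have
\[
   F([y+g,v])=\tr\bigl((\varphi y-g\varphi)v\bigr).
\]
The components of $\varphi y-g\varphi$ on $V_1$, $V_2$, $V_3$ are
\[
   -g\iota,\qquad \iota(x-tx_0)-g\iota x_0,\qquad \iota\bigl(z+x_0\rho(x)\bigr).
\]
Suppose that all three vanish. The first gives $g=0$. The second then gives
$t=0$ and $x=0$, because $x_0\notin H$. The third gives $z=0$. Hence
$F([\cdot,\cdot])$ pairs $\fq_\rho$ and $\fa$ perfectly. It vanishes on
$\fa\times\fa$, so it is nondegenerate on $\fp_\rho$.

Finally, $\ad(-1_E)$ is zero on $\fq_\rho$ and is the identity on $\fa$. In
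particular $F\circ\ad(-1_E)=F$.
\end{proof}

\subsection{Saturation}

For an endomorphism $S$ of a vector space put
$\delta(S)=\min_{\lambda\in\kk}\rank(S-\lambda)$. Thus $\delta(S)\ge1$ unless $S$
is a scalar.

\begin{lemma}[a rank bound]\label{lem:rank}
Let $S\in\End(P)$ and $S'\in\End(P')$, and let $\Sigma$ be the operator
$f\mapsto S'f-fS$ on $\Hom(P,P')$. Then
\[
   \delta(\Sigma)\ge\max\bigl(\delta(S')\dim P,\ \delta(S)\dim P'\bigr).
\]
\end{lemma}

\begin{proof}
Choose a basis of $P$ in which $S$ is triangular, with diagonal entries
$\lambda_i$. Then $\Sigma-\lambda$ is block triangular with the $\dim P$ diagonal
blocks $S'-\lambda_i-\lambda$. Its rank is at least the sum of their ranks. This
gives the first bound, and the second follows by transposition.
\end{proof}

\begin{proposition}\label{prop:sat}
There is a dense open subset $\Omega\subseteq\Hom(H,K)$ such that $\bar\fp_\rho$
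is saturated for all $\rho\in\Omega$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:zero} to $\fg=\fp_\rho+\kk1$ and
$\ft=\langle1_U,1_E,h\rangle$. The centralizer of $\ft$ is
$\fl\oplus\fgl(E)$, where $\fl=\fgl(V_1)\oplus\fgl(V_2)\oplus\fgl(V_3)$. Since
$\fgl(E)\subseteq\fg$, it suffices to show that, for general $\rho$, every
$g=(g_1,g_2,g_3)\in\fl$ normalizing $\fg$ lies in $\langle1_U,h\rangle$.

Such an element preserves $\Gamma_\rho$, which is a weight space of $\ft$ in
$\fg$. This means that the operator $x\mapsto g_1x-xg_2$ restricts to an operator
$g_H$ on $H$, and that
\begin{equation}\label{eq:inter}
   g_K\rho-\rho\,g_H=0,\qquad\text{where } g_K(y)=g_2y-yg_3 \quad(y\in K).
\end{equation}
Fix $g$ preserving $H$, and suppose that some $g_i$ is not a scalar. We bound
the rank of the linear system \eqref{eq:inter} in the unknown $\rho$, using
Lemma~\ref{lem:rank} twice in each of two cases.

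If $g_2$ or $g_3$ is not a scalar, then $\delta(g_K)\ge\min(a,c)=c$, and the rank
is at least $c(ra-1)$. If $g_1$ is not a scalar, then $\delta(g_H)\ge a-1$, since
restriction to a hyperplane lowers ranks by at most one. The rank is then at
least $(a-1)ac\ge c(ra-1)$. On the other hand, the inequalities $r\ge4$ and
$4r\le a\le6r$ give $a^2\le\frac32r^2a$ and $\frac12r^2a\ge8r^2$. Hence
\[
   c(ra-1)=2r^2a-2r\ge a^2+8r^2-2r>a^2+5r^2=\dim\fl .
\]
Consequently the pairs $(g,\rho)$ satisfying \eqref{eq:inter}, with some $g_i$
not a scalar, form a variety of dimension smaller than $\dim\Hom(H,K)$. Let
$\Omega$ be the set of nonzero $\rho$ outside the closure of its projection.

For $\rho\in\Omega$ all the $g_i$ in a solution of \eqref{eq:inter} are scalars,
and the equation reads $g_2-g_3=g_1-g_2$. Thus $g\in\langle1_U,h\rangle$.
\end{proof}

\subsection{Isomorphisms}

The group of all linear automorphisms of $\fp_\rho$ has dimension of order $n^4$,
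so a direct count does not bound the isomorphism classes. The next lemma replaces
this group by $\GL(U)$. Put
\[
   \fr_\rho=\kk1_U\oplus\kk h\oplus\fm_\rho\subseteq\fgl(U).
\]

\begin{lemma}\label{lem:isom}
If $\fp_\rho\simeq\fp_\sigma$, then $\fr_\rho$ and $\fr_\sigma$ are conjugate
under $\GL(U)$.
\end{lemma}

\begin{proof}
Let $\psi:\fp_\rho\to\fp_\sigma$ be an isomorphism. Both algebras have
$\fs=\fsl(E)$ as a Levi subalgebra. By the conjugacy of Levi subalgebras we may
assume that $\psi(\fs)=\fs$. In both algebras $\fa$ is the bracket of $\fs$ with
the radical. Hence $\psi(\fa)=\fa$.

Conjugation by $\psi|_\fa$ preserves the image of $\fs$ in $\End(\fa)$, and hence
its commutant. Since $\fa=U\otimes E^*$, this commutant is $\End(U)$. By the
Skolem--Noether theorem the resulting automorphism of $\End(U)$ is conjugation by
some $g\in\GL(U)$.

The centralizer of $\fs$ in $\fp_\rho$ is $\kk1_E\oplus\kk h\oplus\fm_\rho$. Its
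image in $\End(U)\subseteq\End(\fa)$ is $\fr_\rho$. The same holds for $\sigma$,
and $\psi$ maps one centralizer onto the other. Therefore
$g\fr_\rho g^{-1}=\fr_\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The upper bound was noted in the introduction. The map $\rho\mapsto\bar\fp_\rho$
embeds $\Omega$ as a locally closed subset of a Grassmannian. By
Propositions~\ref{prop:frob} and~\ref{prop:sat}, its points are saturated
Frobenius subalgebras with the stated spectrum.

The map $\rho\mapsto\fr_\rho$ is an injective morphism. By Lemma~\ref{lem:isom}
it sends each isomorphism class into a single $\GL(U)$-orbit. Each class
therefore meets $\Omega$ in dimension at most $n^2$, and
\[
   \mu(n)\ge(ra-1)ac-n^2\qquad(n\ge32).
\]
Since $r=n/8+O(1)$, $a=n/2+O(1)$ and $c=n/4+O(1)$, the right-hand side is
$n^4/128+O(n^3)$. \qed

\subsection{Complements}

\begin{remark}[the spectrum in small size]
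For an admissible $\fn\subseteq\fgl_m$, the principal element of
$\kk h\ltimes\fn$ attached to the $(1,m)$-entry is $h/(m-1)$. The spectrum is
thus constant along each of the two families of Section~\ref{sec:small}, but it
is not integral. Theorem~\ref{thm:B} shows that requiring an integral spectrum
would not restore finiteness for large $n$.
\end{remark}

\begin{remark}[the leading constant]
Theorem~\ref{thm:B} determines the order of growth of $\mu(n)$. We do not know
whether $\mu(n)/n^4$ converges, and we do not claim that either constant is
optimal.
\end{remark}

\end{document}
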